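\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ui}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The best constant in the matrix Chebyshev inequality: Resolution of a conjecture by Bourin for matrices and for semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(A,B)$ be a monotone pair of positive $n\times n$ matrices and let $Z$ be normal. J.-C.~Bourin conjectured in 1999 that $\ui{AZB}\le\sqrt2\,\ui{ZAB}$ for every symmetric norm. We prove that the best constant in this inequality is $2\cos\frac{\pi}{n+1}$ for each $n\ge2$. Thus the conjecture is true precisely when $n\le3$, and the best constant independent of the dimension is $2$. The inequalities are proved as submajorisations in an arbitrary semifinite von Neumann algebra.
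\end{abstract}

\noindent\textbf{Keywords}: monotone pairs; symmetric norms; submajorisation; Schur multipliers; semifinite von Neumann algebras.

\section{Introduction}

In 1999, J.-C.~Bourin \cite{B99} made the following conjecture, which is recalled at the end of Section~3 of the recent survey \cite{BZ}:
\begin{quote}
If $(A,B)$ is a monotone pair of positive semidefinite $n\times n$ matrices and $Z$ is normal, then
\begin{equation}\label{conj}
\ui{AZB}\le\sqrt2\,\ui{ZAB}
\end{equation}
for every symmetric (that is, unitarily invariant) norm $\ui{\cdot}$.
\end{quote}
Here $(A,B)$ is called \emph{monotone} if $A=f(C)$ and $B=g(C)$ for a Hermitian matrix $C$ and non-decreasing functions $f,g$. Some assumption on $Z$ is needed: if $A=\operatorname{diag}(1,0)$, $B=I$ and $Z$ is the matrix unit $E_{12}$, then $ZAB=0\ne AZB$.

For the Hilbert--Schmidt norm, Bourin proved that $\|AZB\|_2\le\|ZAB\|_2$. This is a matrix version of Chebyshev's inequality for monotone functions, and it also implies von Neumann's trace inequality (see \cite{B99,B06,BZ}). For the special pairs $(C^\theta,C^{1-\theta})$, the constant $1$ works for all symmetric norms by the Heinz-type inequalities of Kittaneh \cite{Ki} and Kosaki \cite{Ko}. For the operator norm and general monotone pairs, an estimate with some absolute constant can be deduced from Peetre's theorem on interpolation functions \cite{P} (see also \cite{O}).

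In this paper we find the best constant for all symmetric norms in every dimension. The proof works in any von Neumann algebra $\cM$ with a faithful normal semifinite trace $\tau$, where monotone pairs are defined as above with $C$ a self-adjoint element of $\cM$. We write $\mu(x)$ for the singular value function of $x$ and $\prec\prec$ for submajorisation (see Section~\ref{prel}), and we put
$$\kappa_n:=2\cos\frac{\pi}{n+1},\qquad n\ge2.$$
Thus $\kappa_2=1$, $\kappa_3=\sqrt2$, $\kappa_4=\frac{1+\sqrt5}{2}$ and $\kappa_n\uparrow2$. Our main result is the following.

\begin{theorem}\label{main}
Let $(a,b)$ be a monotone pair of positive elements of $\cM$ and let $z\in\cM$.
\begin{enumerate}
\item[(1)] We have $\mu(azb)\prec\prec\mu(abz)+\mu(zab)$. In particular, if $z$ is normal, then $\mu(azb)\prec\prec2\mu(zab)$.
\item[(2)] If $z$ is normal and the spectrum of $a+b$ has at most $n$ points, where $n\ge2$, then
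$$\mu(azb)\prec\prec\kappa_n\,\mu(zab).$$
\end{enumerate}
If $\cM$ contains a unital copy of $M_n(\mathbb C)$, then $\kappa_n$ cannot be replaced by a smaller number. Consequently, the constant $2$ is optimal in every infinite-dimensional semifinite factor.
\end{theorem}

Taking $\cM=M_n(\mathbb C)$, we settle Bourin's conjecture.

\begin{cor}\label{matrix}
Let $n\ge2$. For every monotone pair $(A,B)$ of positive semidefinite matrices in $M_n(\mathbb C)$, every normal $Z\in M_n(\mathbb C)$ and every symmetric norm,
$$\ui{AZB}\le2\cos\frac{\pi}{n+1}\;\ui{ZAB}.$$
The constant is best possible, even for the operator norm and real symmetric $Z$. In particular, the conjecture holds for $n\le3$ and fails for every $n\ge4$.
\end{cor}

\begin{rmk}\label{example}
Let $A=\operatorname{diag}(1,10,10,100)$, $B=\operatorname{diag}(1,1,10,10)$ and
$$Z=\frac1{100}\begin{pmatrix}0&100&0&0\\100&0&10&0\\0&10&0&1\\0&0&1&0\end{pmatrix}.$$
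Then
$$AZB=\begin{pmatrix}0&1&0&0\\10&0&10&0\\0&1&0&1\\0&0&10&0\end{pmatrix},\qquad
ZAB=\begin{pmatrix}0&10&0&0\\1&0&10&0\\0&1&0&10\\0&0&1&0\end{pmatrix}.$$
The first matrix contains the submatrix $10\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so $\|AZB\|_\infty\ge5(1+\sqrt5)>16$. On the other hand, $\sqrt2\,\|ZAB\|_\infty\le11\sqrt2<16$.
\end{rmk}

The proof also gives information about individual Schatten norms.

\begin{cor}\label{schatten}
Inequality \eqref{conj} holds for the trace norm in every dimension. For each $p\ge6$, it fails for the Schatten $p$-norm in all sufficiently large dimensions.
\end{cor}

Part (1) of Theorem~\ref{main} does not require normality. It therefore yields a Heinz-type inequality in which the powers $t^\theta$ and $t^{1-\theta}$ are replaced by arbitrary monotone functions.

\begin{cor}\label{heinz}
Let $x,y\in\cM$ be self-adjoint and let $f,g:\mathbb R\to[0,\infty)$ be non-decreasing. Then, for every $z\in\cM$,
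$$\mu\big(f(x)\,z\,g(y)\big)\prec\prec\mu\big((fg)(x)\,z\big)+\mu\big(z\,(fg)(y)\big).$$
\end{cor}

For the operator norm, Corollary~\ref{heinz} is a form of the interpolation theorem for Hilbert couples with a quasi-concave parameter \cite{P,O}, and we claim no novelty in that case.

We close with a comment on the proof. With the product $ab$ fixed, we rescale $a$ and $b$ on spectral subspaces until we reach an extreme pair, in which $a$ and $b$ never increase simultaneously. We then express $azb$ through two Schur multipliers applied to $abz$ and $zab$. Schur multipliers are a standard tool for inequalities of this kind (see \cite{Ko,HK}). Ours come from cutting a rectangle with sides $a^2$ and $b^2$ along a monotone curve, as in the classical proof of Young's inequality. The number $\kappa_n$ then arises from a weighted estimate in the manner of Schur's test.

\section{Preliminaries}\label{prel}

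In what follows, $\cM$ is a von Neumann algebra with identity $\one$ and a faithful normal semifinite trace $\tau$. The operator norm is denoted by $\|\cdot\|_\infty$, and $\|x\|_p=\tau(|x|^p)^{1/p}$ for $1\le p<\infty$. The facts on singular values used below can be found in \cite{FK}.

The \emph{singular value function} of $x\in\cM$ is
$$\mu(t;x)=\inf\{s\ge0:\ \tau(\chi_{(s,\infty)}(|x|))\le t\},\qquad t>0.$$
It is non-increasing, and $\mu(x)=\mu(x^*)=\mu(|x|)$. For non-negative non-increasing functions $\varphi,\psi$ on $(0,\infty)$, the notation $\varphi\prec\prec\psi$ means that $\int_0^t\varphi\le\int_0^t\psi$ for all $t>0$. For each $t>0$,
$$\|x\|_{(t)}:=\int_0^t\mu(s;x)\,ds$$
is a unitarily invariant norm on $\cM$, and
\begin{equation}\label{basic}
t\mu(t;x)\le\|x\|_{(t)}\le\min\{\|x\|_1,\ t\|x\|_\infty\},\qquad
\lim_{t\downarrow0}\frac{\|x\|_{(t)}}t=\|x\|_\infty .
\end{equation}
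In $M_n(\mathbb C)$ with the standard trace, $\|\cdot\|_{(1)},\dots,\|\cdot\|_{(n)}$ are the Ky Fan norms. By Ky Fan's dominance principle \cite[Theorem IV.2.2]{Bh}, $\mu(X)\prec\prec\mu(Y)$ implies $\ui X\le\ui Y$ for every symmetric norm.

Let $\omega\in\cM$ be positive, let $t>0$ and put $m=\mu(t;\omega)$. Set $\omega_1=(\omega-m\one)_+$ and $\omega_2=\omega-\omega_1$. Since $\mu(\omega_1)=(\mu(\omega)-m)_+$, we have
\begin{equation}\label{split}
\omega=\omega_1+\omega_2,\qquad\omega_1\ge0,\qquad\tau(\omega_1)=\|\omega\|_{(t)}-tm,\qquad\|\omega_2\|_\infty\le m.
\end{equation}

Writing a finite sum as the product of a row, a diagonal matrix and a column, we obtain, for self-adjoint $e_l,f_l\in\cM$ and arbitrary $x_l\in\cM$,
\begin{equation}\label{rowcol}
\Big\|\sum_le_lx_lf_l\Big\|_\infty\le\Big\|\sum_le_l^2\Big\|_\infty^{1/2}\Big\|\sum_lf_l^2\Big\|_\infty^{1/2}\max_l\|x_l\|_\infty .
\end{equation}

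If $z$ is normal and $c$ is self-adjoint, then $|z^*c|^2=czz^*c=cz^*zc=|zc|^2$. By the polar decomposition, there are contractions $w,w'\in\cM$ such that
\begin{equation}\label{polar}
cz=\omega w,\qquad zc=w'\omega,\qquad\text{where }\omega=|zc|=|z^*c|.
\end{equation}
In particular, $\mu(cz)=\mu(zc)$.

Let $n\ge2$. We call $(a,b)$ an \emph{$n$-step pair} if
\begin{equation}\label{step}
a=\sum_{i=1}^n\alpha_ip_i,\quad b=\sum_{i=1}^n\beta_ip_i,\qquad
0<\alpha_1\le\dots\le\alpha_n,\quad0<\beta_1\le\dots\le\beta_n,
\end{equation}
where $p_1,\dots,p_n\in\cM$ are mutually orthogonal projections, possibly zero, with sum $\one$. Such a pair is a \emph{staircase} if, for each $k=2,\dots,n$, either $\alpha_k=\alpha_{k-1}$ or $\beta_k=\beta_{k-1}$.

\section{Some technical results}

The first two lemmas reduce the problem to staircases.

\begin{lem}\label{approx}
Every monotone pair $(a,b)$ of positive elements of $\cM$ is a limit, in the operator norm, of step pairs. If the spectrum of $a+b$ has at most $n$ points, these can be taken to be $n$-step pairs.
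\end{lem}

\begin{proof}
Let $a=f(c)$ and $b=g(c)$ with $f,g$ non-decreasing. For $s\le s'$, each of the increments $f(s')-f(s)$ and $g(s')-g(s)$ lies between $0$ and $(f+g)(s')-(f+g)(s)$. Hence $f=F\circ(f+g)$ and $g=G\circ(f+g)$, where $F$ and $G$ are non-decreasing and $1$-Lipschitz on the closure of the range of $f+g$. This closure contains the spectrum of $h:=a+b$. We have $a=F(h)$ and $b=G(h)$, and $F,G\ge0$ on the spectrum of $h$.

Given $\varepsilon>0$, choose a finitely-valued Borel map $\varphi$ of the spectrum of $h$ into itself with $|\varphi(s)-s|\le\varepsilon$. If the spectrum is finite, take $\varphi(s)=s$. Then $\big(F(\varphi(h))+\varepsilon\one,\ G(\varphi(h))+\varepsilon\one\big)$ is a step pair of the required kind, whose entries are within $2\varepsilon$ of $a$ and $b$.
\end{proof}

\begin{lem}\label{extreme}
Let $(a,b)$ be an $n$-step pair, let $z\in\cM$ and let $t>0$. There is an $n$-step staircase $(a',b')$ such that
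$$a'b'=ab\qquad\text{and}\qquad\|azb\|_{(t)}\le\|a'zb'\|_{(t)}.$$
\end{lem}

\begin{proof}
Fix $k\in\{2,\dots,n\}$. Put $q=p_k+\dots+p_n$ and $d(\zeta)=\one-q+\zeta q$ for $\zeta\in\mathbb C\setminus\{0\}$, and let
$$\rho_-=\frac{\alpha_{k-1}}{\alpha_k}\le1\le\rho_+=\frac{\beta_k}{\beta_{k-1}}.$$
For $\rho\in[\rho_-,\rho_+]$, the pair $(d(\rho)a,\ b\,d(\rho)^{-1})$ is an $n$-step pair with product $ab$. Its ratios $\alpha_i/\alpha_{i-1}$ and $\beta_i/\beta_{i-1}$ with $i\ne k$ are those of $(a,b)$. When $\rho=\rho_-$ or $\rho=\rho_+$, one of its two ratios at the index $k$ equals $1$.

The function $X(\zeta)=d(\zeta)\,azb\,d(\zeta)^{-1}$ is a Laurent polynomial with coefficients in $\cM$. Since $d(\zeta\zeta')=d(\zeta)d(\zeta')$ and $d(\zeta)$ is unitary for $|\zeta|=1$, the norm $\|X(\zeta)\|_{(t)}$ depends only on $|\zeta|$. Choose a linear functional $\phi$ on $(\cM,\|\cdot\|_{(t)})$ of norm at most one with $\phi(X(1))=\|X(1)\|_{(t)}$. The maximum modulus principle for $\phi\circ X$ on the annulus $\rho_-\le|\zeta|\le\rho_+$ gives
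$$\|azb\|_{(t)}=\|X(1)\|_{(t)}\le\max\{\|X(\rho_-)\|_{(t)},\ \|X(\rho_+)\|_{(t)}\}.$$
Thus we can enforce the staircase condition at the index $k$ without decreasing the norm and without affecting the other indices. It remains to do this for $k=2,\dots,n$ in turn.
\end{proof}

For the rest of this section, we fix an $n$-step staircase \eqref{step} with $\beta_2=\beta_1$. Put $\alpha_0=\beta_0=0$ and
$$\xi_k=\alpha_k^2-\alpha_{k-1}^2,\qquad\eta_k=\beta_k^2-\beta_{k-1}^2,\qquad1\le k\le n.$$
These numbers are non-negative, and our assumptions say that
\begin{equation}\label{pure}
\eta_2=0,\qquad\xi_k\eta_k=0\quad(2\le k\le n).
\end{equation}
For $1\le i,j\le n$, define vectors $u_i,v_j,u_i',v_j'\in\mathbb R^n$ by
\begin{align*}
u_i(l)&=\frac{\sqrt{\eta_l}}{\beta_i}\sum_{k=l}^i\frac{\xi_k}{\alpha_i^2},&
v_j(l)&=\frac{\sqrt{\eta_l}}{\beta_j}\,\chi_{\{l\le j\}},\\
u_i'(k)&=\frac{\sqrt{\xi_k}}{\alpha_i}\,\chi_{\{k\le i\}},&
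v_j'(k)&=\frac{\sqrt{\xi_k}}{\alpha_j}\sum_{l=k+1}^j\frac{\eta_l}{\beta_j^2},
\end{align*}
where empty sums are zero. Both sums lie in $[0,1]$, so they dominate their squares. Therefore
\begin{equation}\label{squares}
u_i(l)^2\le\sum_{k=l}^i\frac{\xi_k\eta_l}{\alpha_i^2\beta_i^2},\qquad
v_j'(k)^2\le\sum_{l=k+1}^j\frac{\xi_k\eta_l}{\alpha_j^2\beta_j^2}.
\end{equation}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm on $\mathbb R^n$.

\begin{lem}\label{young}
For all $i,j$, we have
\begin{equation}\label{identity}
\alpha_i\beta_j=\alpha_i\beta_i\langle u_i,v_j\rangle+\alpha_j\beta_j\langle u_i',v_j'\rangle .
\end{equation}
Moreover, $|v_i|=|u_i'|=1$ and $|u_i|^2+|v_i'|^2\le1$.
\end{lem}

\begin{proof}
By definition,
$$\alpha_i\beta_i\langle u_i,v_j\rangle=\frac1{\alpha_i\beta_j}\sum_{\substack{k\le i,\ l\le j\\ l\le k}}\xi_k\eta_l,\qquad
\alpha_j\beta_j\langle u_i',v_j'\rangle=\frac1{\alpha_i\beta_j}\sum_{\substack{k\le i,\ l\le j\\ k<l}}\xi_k\eta_l .$$
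Since $\sum_{k\le i}\xi_k=\alpha_i^2$ and $\sum_{l\le j}\eta_l=\beta_j^2$, the two double sums add up to $\alpha_i^2\beta_j^2$. This proves \eqref{identity}. The same two equalities give $|v_i|=|u_i'|=1$. Finally, by \eqref{squares},
$$|u_i|^2+|v_i'|^2\le\frac1{\alpha_i^2\beta_i^2}\Big(\sum_{l\le k\le i}\xi_k\eta_l+\sum_{k<l\le i}\xi_k\eta_l\Big)=1.\qedhere$$
\end{proof}

The next lemma is where the staircase condition is used.

\begin{lem}\label{weights}
Let $0<\theta<\frac\pi{n+1}$. There are positive numbers $r_1,\dots,r_n$ and $s_1,\dots,s_n$ such that, for all $i,j$,
\begin{align}
\sum_l\frac{u_i(l)^2}{r_l}+\sum_ks_k\,u_i'(k)^2&\le2\cos\theta,\label{row}\\
\sum_lr_l\,v_j(l)^2+\sum_k\frac{v_j'(k)^2}{s_k}&\le2\cos\theta.\label{col}
\end{align}
\end{lem}

\begin{proof}
Put $\lambda=2\cos\theta$ and
$$r_k=\frac{\sin(k+1)\theta}{\sin k\theta}=\cos\theta+\sin\theta\cot k\theta,\qquad1\le k\le n.$$
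Then
\begin{equation}\label{rec}
\lambda=r_1>r_2>\dots>r_n>0,\qquad r_k+\frac1{r_{k-1}}=\lambda\quad(2\le k\le n).
\end{equation}
Let $s_1=r_2$, and let $s_k=r_k$ for $k\ge2$.

By \eqref{squares}, the left-hand side of \eqref{row} is at most
$$\sum_{k\le i}\frac{\xi_k}{\alpha_i^2}\Big(s_k+\sum_{l\le k}\frac{\eta_l}{\beta_i^2}\,\frac1{r_l}\Big).$$
The numbers $\xi_k/\alpha_i^2$, $k\le i$, have sum $1$, so it suffices to bound the expression in parentheses by $\lambda$ whenever $\xi_k\ne0$. Note that $\sum_{l\le k}\eta_l\le\beta_i^2$. If $k=1$, the expression is at most $r_2+1/r_1=\lambda$. If $k\ge2$ and $\xi_k\ne0$, then $\eta_k=0$ by \eqref{pure}. Only indices $l\le k-1$ then contribute, and by \eqref{rec} the expression is at most $r_k+1/r_{k-1}=\lambda$. This proves \eqref{row}.

Similarly, the left-hand side of \eqref{col} is at most
$$\sum_{l\le j}\frac{\eta_l}{\beta_j^2}\Big(r_l+\sum_{k<l}\frac{\xi_k}{\alpha_j^2}\,\frac1{s_k}\Big).$$
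For $l=1$, the expression in parentheses equals $r_1=\lambda$. The term with $l=2$ vanishes because $\eta_2=0$. For $l\ge3$, we have $s_k\ge r_{l-1}$ for all $k<l$, so the expression is at most $r_l+1/r_{l-1}=\lambda$. This proves \eqref{col}.
\end{proof}

We now pass to operators. Define self-adjoint elements of $\cM$ by
$$U_l=\sum_iu_i(l)p_i,\quad V_l=\sum_jv_j(l)p_j,\quad U_k'=\sum_iu_i'(k)p_i,\quad V_k'=\sum_jv_j'(k)p_j,$$
and linear maps $S,S':\cM\to\cM$ by
\begin{align*}
S(x)&=\sum_lU_lxV_l=\sum_{i,j}\langle u_i,v_j\rangle\,p_ixp_j,\\
S'(x)&=\sum_kU_k'xV_k'=\sum_{i,j}\langle u_i',v_j'\rangle\,p_ixp_j .
\end{align*}

\begin{prop}\label{maps}
The maps $S$ and $S'$ have the following properties.
\begin{enumerate}
\item[(i)] $azb=S(abz)+S'(zab)$ for every $z\in\cM$.
\item[(ii)] $S$ and $S'$ are contractions for the operator norm, and
$$\|S(x)+S'(y)\|_\infty\le\kappa_n\max\{\|x\|_\infty,\|y\|_\infty\},\qquad x,y\in\cM.$$
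\item[(iii)] If $\omega\in\cM$ is positive with $\tau(\omega)<\infty$, and $w,w'\in\cM$ are contractions, then
$$\|S(\omega w)\|_1^2+\|S'(w'\omega)\|_1^2\le\tau(\omega)^2 .$$
\end{enumerate}
\end{prop}

\begin{proof}
To obtain (i), multiply \eqref{identity} by $p_izp_j$ and sum over $i$ and $j$.

Put $e=\sum_lU_l^2$ and $e'=\sum_k(V_k')^2$. By Lemma~\ref{young},
\begin{equation}\label{sums}
\sum_lV_l^2=\sum_k(U_k')^2=\one,\qquad e+e'\le\one .
\end{equation}
Hence $S$ and $S'$ are contractions by \eqref{rowcol}. With the weights of Lemma~\ref{weights}, we have
$$S(x)+S'(y)=\sum_l(r_l^{-1/2}U_l)\,x\,(r_l^{1/2}V_l)+\sum_k(s_k^{1/2}U_k')\,y\,(s_k^{-1/2}V_k').$$
Apply \eqref{rowcol} to this sum of $2n$ terms. By \eqref{row} and \eqref{col},
$$\|S(x)+S'(y)\|_\infty\le2\cos\theta\,\max\{\|x\|_\infty,\|y\|_\infty\}.$$
Letting $\theta\uparrow\frac\pi{n+1}$ proves (ii).

For (iii), the H\"older and Cauchy--Schwarz inequalities and \eqref{sums} give
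\begin{align*}
\|S(\omega w)\|_1&\le\sum_l\|U_l\omega^{1/2}\|_2\,\|\omega^{1/2}wV_l\|_2\\
&\le\Big(\sum_l\|U_l\omega^{1/2}\|_2^2\Big)^{1/2}\Big(\sum_l\|\omega^{1/2}wV_l\|_2^2\Big)^{1/2}\\
&=\tau(e\omega)^{1/2}\,\|\omega^{1/2}w\|_2\le\tau(e\omega)^{1/2}\tau(\omega)^{1/2}.
\end{align*}
In the same way,
$$\|S'(w'\omega)\|_1\le\sum_k\|U_k'w'\omega^{1/2}\|_2\,\|\omega^{1/2}V_k'\|_2\le\tau(\omega)^{1/2}\tau(e'\omega)^{1/2}.$$
Squaring these two estimates, adding them and using $e+e'\le\one$, we obtain (iii).
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $t>0$. We first show that every $n$-step pair $(a,b)$ satisfies
\begin{equation}\label{A}
\|azb\|_{(t)}\le\|abz\|_{(t)}+\|zab\|_{(t)}
\end{equation}
for all $z\in\cM$, and that for normal $z$ it satisfies
\begin{align}
\|azb\|_{(t)}&\le\sqrt2\,\|zab\|_{(t)}+(\kappa_n-\sqrt2)\,t\mu(t;zab),\label{B}\\
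\|azb\|_{(t)}&\le\kappa_n\|zab\|_{(t)}.\label{C}
\end{align}

The right-hand sides depend on the pair only through $ab$. By Lemma~\ref{extreme}, we may therefore assume that $(a,b)$ is a staircase. Replacing $(a,b,z)$ by $(b,a,z^*)$ replaces $azb$ by its adjoint and leaves the right-hand sides unchanged; for \eqref{B} and \eqref{C} this uses \eqref{polar}. So we may also assume that $\beta_2=\beta_1$, and Proposition~\ref{maps} applies.

\emph{Proof of \eqref{A}.} Write $abz=\omega w$, where $\omega=|(abz)^*|$ and $w$ is a contraction, and split $\omega$ as in \eqref{split}. By \eqref{basic} and Proposition~\ref{maps}(ii), (iii),
$$\|S(abz)\|_{(t)}\le\|S(\omega_1w)\|_1+t\|S(\omega_2w)\|_\infty\le\tau(\omega_1)+t\|\omega_2\|_\infty\le\|abz\|_{(t)}.$$
The same argument, starting from the polar decomposition $zab=w'|zab|$, gives $\|S'(zab)\|_{(t)}\le\|zab\|_{(t)}$. Now \eqref{A} follows from Proposition~\ref{maps}(i).

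\emph{Proof of \eqref{B}.} Let $z$ be normal. By \eqref{polar}, we have $abz=\omega w$ and $zab=w'\omega$ with the same operator $\omega=|zab|$. Split $\omega$ as in \eqref{split}, with $m=\mu(t;zab)$. By Proposition~\ref{maps}(i),
$$azb=\big(S(\omega_1w)+S'(w'\omega_1)\big)+\big(S(\omega_2w)+S'(w'\omega_2)\big).$$
The first bracket has $\|\cdot\|_1$-norm at most $\sqrt2\,\tau(\omega_1)$ by Proposition~\ref{maps}(iii). The second has operator norm at most $\kappa_nm$ by Proposition~\ref{maps}(ii). Hence, by \eqref{basic} and \eqref{split},
$$\|azb\|_{(t)}\le\sqrt2\,\big(\|zab\|_{(t)}-tm\big)+\kappa_ntm,$$
which is \eqref{B}.

\emph{Proof of \eqref{C}.} If $n\ge3$, then $\kappa_n\ge\sqrt2$, and \eqref{C} follows from \eqref{B} because $t\mu(t;zab)\le\|zab\|_{(t)}$. If $n=2$, then $b=\beta_1\one$, so $azb=abz$ and $\|azb\|_{(t)}=\|zab\|_{(t)}$ by \eqref{polar}. Since $\kappa_2=1$, this is \eqref{C}.

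The norm $\|\cdot\|_{(t)}$ is continuous with respect to the operator norm. Therefore Lemma~\ref{approx}, together with \eqref{A} and \eqref{C}, gives assertions (1) and (2). The second statement in (1) follows from the first, since $\mu(abz)=\mu(zab)$ for normal $z$.

\emph{Optimality.} Let $R>1$, and put $\alpha_i=R^{\lfloor i/2\rfloor}$ and $\beta_i=R^{\lfloor(i-1)/2\rfloor}$, so that $\alpha_i\beta_i=R^{i-1}$. In $M_n(\mathbb C)$, consider
\begin{equation}\label{family}
A=\sum_{i=1}^n\alpha_iE_{ii},\qquad B=\sum_{i=1}^n\beta_iE_{ii},\qquad
Z=\sum_{i=1}^{n-1}R^{-i}(E_{i,i+1}+E_{i+1,i}).
\end{equation}
The pair $(A,B)$ is monotone and $Z$ is real symmetric. Let $N=\sum_{i<n}E_{i,i+1}$ and $J=N+N^*$, and let $P$ be the projection onto the coordinates with even index.

The $(i,i+1)$ entry of $AZB$ is $\alpha_i/\alpha_{i+1}$, and its $(i+1,i)$ entry is $\beta_i/\beta_{i+1}$. These entries equal $1$ in the even rows and $R^{-1}$ in the odd rows. Thus
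\begin{equation}\label{computed}
AZB=\big(P+R^{-1}(I-P)\big)J,\qquad ZAB=N+R^{-1}N^* .
\end{equation}
Since $J$ interchanges the even and the odd coordinates, it is an off-diagonal block matrix with blocks $PJ$ and $(PJ)^*$. Its eigenvalues are $2\cos\frac{k\pi}{n+1}$, $1\le k\le n$. Consequently,
$$\|AZB\|_\infty\ge\|PJ\|_\infty=\|J\|_\infty=\kappa_n,\qquad\|ZAB\|_\infty\le1+R^{-1}.$$
A unital embedding of $M_n(\mathbb C)$ into $\cM$ preserves monotone pairs, spectra and operator norms. By \eqref{basic}, the relation $\mu(AZB)\prec\prec K\mu(ZAB)$ in $\cM$ implies $\|AZB\|_\infty\le K\|ZAB\|_\infty$. Letting $R\to\infty$, we see that any constant $K$ admissible in (2) satisfies $K\ge\kappa_n$.

Finally, an infinite-dimensional semifinite factor contains a unital copy of $M_n(\mathbb C)$ for every $n$, and $\kappa_n\to2$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{matrix}]
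The matrix $A+B$ has at most $n$ eigenvalues, so the inequality follows from Theorem~\ref{main}(2) and Ky Fan's dominance principle. The matrices \eqref{family} show that the constant is best possible. It remains to note that $\kappa_n\le\sqrt2$ if and only if $n\le3$, the case $n=1$ of the conjecture being trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{schatten}]
In $M_n(\mathbb C)$, we have $\|\cdot\|_{(n)}=\|\cdot\|_1$ and $\mu(n;\cdot)=0$. Hence \eqref{B} with $t=n$, together with Lemma~\ref{approx}, gives $\|AZB\|_1\le\sqrt2\,\|ZAB\|_1$.

The case $p=\infty$ is contained in Corollary~\ref{matrix}. Let $6\le p<\infty$ and $n\ge7$, and consider the matrices \eqref{family}. For $4\le i\le n-3$, the $i$th diagonal entry of $J^6$ is the number of closed walks of length $6$ on $\mathbb Z$ starting at $i$, namely $\binom63=20$. By \eqref{computed}, the block form of $J$ and Jensen's inequality,
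$$\|AZB\|_p^p\ge\|PJ\|_p^p=\frac12\|J\|_p^p\ge\frac n2\Big(\frac{20(n-6)}n\Big)^{p/6}.$$
On the other hand, $\|ZAB\|_p\le(1+R^{-1})\,n^{1/p}$. Taking $R=n$, we obtain
$$\liminf_{n\to\infty}\frac{\|AZB\|_p}{\|ZAB\|_p}\ge2^{-1/p}\,20^{1/6}\ge10^{1/6}>\sqrt2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{heinz}]
Apply Theorem~\ref{main}(1) in $\cM\otimes M_2(\mathbb C)$, with the trace $\tau\otimes\operatorname{Tr}$, to the monotone pair $(f(x\oplus y),g(x\oplus y))$ and the operator $z\otimes E_{12}$. The assertion follows because $\mu(r\otimes E_{12})=\mu(r)$ for every $r\in\cM$.
\end{proof}

\end{document}
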